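\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,yhmath}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Loc}{Loc}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
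\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}[1]{\widehat{#1}}
\DeclareRobustCommand{\w}[1]{\wideparen{#1}}
\newcommand{\wU}{\w{\mathscr{U}}}
\newcommand{\wot}{\mathbin{\w{\otimes}}}
\newcommand{\invlim}{\varprojlim}
\newcommand{\be}{\begin{enumerate}[{(}a{)}]}
\newcommand{\ee}{\end{enumerate}}
\let\leq=\leqslant \let\geq=\geqslant

\begin{document}

\title[The theorems of Tate and Kiehl for $\w{\D}$-modules]{A short proof of the theorems of Tate and Kiehl for $\w{\D}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardakov and Wadsley proved that the sheaf $\w{\D}$ on a smooth rigid analytic space has Fr\'echet--Stein sections over small affinoids, and that its co-admissible modules satisfy the theorems of Tate and Kiehl. We give a short proof in which all the flatness and acyclicity statements come from one ascending chain of submodules. It applies to every coherent Lie algebroid on every rigid analytic space over a complete discretely valued field.
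\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $K$ be a complete discretely valued field with valuation ring $\R$ and uniformiser $\pi$. In \cite{AW}, Ardakov and Wadsley attach to a Lie algebroid $\sL$ on a rigid $K$-analytic space a sheaf of completed enveloping algebras. For the tangent sheaf $\T$ of a smooth space this is the sheaf $\w{\D}$ of differential operators of infinite order. Their main theorems say that its co-admissible modules, in the sense of Schneider and Teitelbaum \cite{ST}, behave like coherent sheaves.

The sections of this sheaf are inverse limits of Noetherian Banach algebras, and three things have to be known about these algebras. The transition maps must be flat, the restriction maps must be flat, and the \v{C}ech complexes must be exact. In \cite{AW} each of these has its own proof, and the Banach algebras are organised into sheaves on two families of auxiliary $G$-topologies. We prove the three statements together, and we need no sheaves of Banach algebras.

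\subsection{Main results}\label{MainResults}
In this paper a \emph{Lie algebroid} on a rigid $K$-analytic space $X$ is a coherent $\O$-module $\sL$ with a $K$-bilinear Lie bracket and an $\O$-linear Lie homomorphism $\sL\to\T$ such that $[x,ay]=a[x,y]+x(a)y$. Here $\T(Y)=\Der_K\O(Y)$ for affinoid $Y$. We do not require $X$ to be reduced or $\sL$ to be locally free.

Fix $X$ and $\sL$. For an affinoid open subset $Y$, let $\wU(Y):=\w{U(\sL(Y))}$ be the Fr\'echet completion of the enveloping algebra of $\sL(Y)$. This completion is recalled in \S\ref{Frames}, and the tensor product $\wot$ in \S\ref{FS}. We write $Y_w$ for the $G$-topology of affinoid subdomains of $Y$ and their finite coverings. A presheaf on $Y_w$ is an \emph{acyclic sheaf} if its augmented \v{C}ech complex is exact for each such covering.

\begin{MainThm}\label{ThmA}
If $X$ is affinoid, then $\wU$ is an acyclic sheaf of two-sided Fr\'echet--Stein algebras on $X_w$.
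\end{MainThm}

\begin{MainThm}\label{ThmB}
Let $X$ be affinoid. For each co-admissible $\wU(X)$-module $M$,
\[\Loc(M)\colon Y\longmapsto\wU(Y)\wot_{\wU(X)}M\]
is an acyclic sheaf of $\wU$-modules on $X_w$. The functor $\Loc$ is fully faithful and exact. In fact $M\mapsto\Loc(M)(Y)$ is exact for every $Y$.
\end{MainThm}

For general $X$, Theorem \ref{ThmA} allows us to regard $\wU$ as a sheaf on $X$.

\begin{MainThm}\label{ThmC}
For arbitrary $X$, the following conditions on a sheaf of $\wU$-modules $\sM$ are equivalent.
\be
\item $X$ has an admissible covering by affinoids $X_i$ such that each $\sM|_{X_{i,w}}$ is isomorphic to $\Loc(M_i)$ for some co-admissible $\wU(X_i)$-module $M_i$.
\item For all affinoid open subsets $Z\subset Y$ of $X$, the $\wU(Y)$-module $\sM(Y)$ is co-admissible and restriction induces an isomorphism $\wU(Z)\wot_{\wU(Y)}\sM(Y)\cong\sM(Z)$.
\ee
\end{MainThm}

Such sheaves are called \emph{co-admissible}.

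\begin{cor}
If $X$ is affinoid, then $\Loc$ is an equivalence between the abelian categories of co-admissible $\wU(X)$-modules and of co-admissible sheaves of $\wU$-modules.
\end{cor}

All of this holds for right modules as well. Theorems A, B and C of \cite{AW} and their Corollary are contained in the case $\sL=\T$, and their extensions to Lie algebroids in the general case. In \cite{AW} both conditions of Theorem \ref{ThmC} are restricted to affinoids on which $\sL$ is free, or has a smooth Lie lattice. For locally free $\sL$ such affinoids cover $X$ admissibly, so the restricted conditions are equivalent to the ones above.

\subsection{The method}
Let $S$ be a Banach algebra with Noetherian unit ball $\cS$, and let $f\in S$ satisfy $[f,\cS]\subset\cS$. One imposes the condition $|f|\leq1$ on a finitely generated $S$-module with lattice $\M$ by completing it with respect to $\sum_{i\geq0}f^i\M$. The conditions $|f|\geq1$ and $|f|=1$ are imposed similarly. Leading coefficients of polynomials in $f$ form an ascending chain of submodules of $\M$. Because this chain stops, the three completions are exact functors, and they fit into a Mayer--Vietoris sequence.

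Taking $f$ to be a vector field gives the Fr\'echet--Stein property. Taking $f$ to be a function gives flatness and acyclicity for the covering $\{X(f),X(1/f)\}$. We pass to the inverse limit while still working with this covering by two sets, and only then consider general coverings. Thus no lattice has to be adapted to more than one function at a time.

\subsection{Earlier and related work}
In \cite{AW}, acyclicity is proved by tensoring a \v{C}ech complex of formal models with the enveloping algebra of a smooth Lie lattice (\S3). Flatness of restriction uses the enveloping algebras of two auxiliary Lie algebroids over a relative disc (\S4). Patching uses a matrix factorisation (\S5), and the Fr\'echet--Stein property uses an intermediate completion and associated graded rings (\S6).

The closest later work is that of Bode \cite{Bode}. He removes the need for a smooth Lie lattice, for locally free $\sL$, by developing exactness criteria for completed tensor products in terms of the $\pi$-torsion of Tor groups. He obtains the Fr\'echet--Stein property separately, from a flatness criterion of Emerton \cite{Emerton}. Huyghe, Schmidt and Strauch \cite{HSS} prove parallel results on admissible blow-ups of a smooth formal scheme, and Soor \cite{Soor} builds on \cite{AW} to prove descent in a derived setting. Ardakov \cite[\S4]{Ardakov} extends the arguments of \cite{AW} to fields that are not discretely valued. Our proof does not cover such fields.

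Several of our ingredients are borrowed. The ascending chain is the one in Hilbert's basis theorem. Berthelot \cite[\S3.5]{Berthelot} and Emerton \cite[Lemma 5.3.9, Proposition 5.3.10]{Emerton} use arguments of this type to prove flatness of transition maps. The condition $[f,\cS]\subset\cS$ appears in \cite[\S4.4]{AW}. The reduction of the Mayer--Vietoris sequence to the boundedness of an intersection of two lattices follows Buzzard and Verberkmoes \cite[Lemma 2]{BV}, who treat commutative rings; for commutative Noetherian $\cS$ the exactness of this sequence is a case of a theorem of Huber \cite[\S2]{Huber}. The reduction to Laurent coverings is due to Tate \cite{Tate} and patching by approximation to Kiehl \cite{Kiehl}, and we arrange both much as Kedlaya and Liu do \cite[\S\S2.4, 2.7]{KL}.

Our contribution is the observation that Lemma \ref{AR} does the work of all three of the separate arguments, with no flatness assumption on $\sL$ or its lattices. We use no result of \cite{AW} or \cite{Bode}. The results we quote are the general formalism of \cite[\S3]{ST} and standard facts about adic completion, sheaves and affinoids.

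\subsection{Structure of the paper}
Section \ref{Gen} records those facts. Section \ref{Core} contains the ascending chain argument, and Section \ref{Env} applies it to enveloping algebras. Theorems \ref{ThmA} and \ref{ThmB} are proved in Section \ref{TateSec}, and Theorem \ref{ThmC} in Section \ref{KiehlSec}.

\subsection{Conventions}
Complete modules are separated, and seminorms are non-archimedean. An \emph{affine formal model} in an affinoid algebra $A$ is the image of $\R\langle t_1,\ldots,t_m\rangle$ under a surjection $K\langle t_1,\ldots,t_m\rangle\to A$. We write the proofs for left modules. For right modules, replace every ring by its opposite: the only properties of enveloping algebras that we use are the commutation relations and Lemma \ref{LaurentEnv}, and these are left--right symmetric.

\section{Generalities}\label{Gen}

\subsection{Lattices and completions}\label{Lattices}
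A \emph{lattice} in a $K$-vector space $V$ is an $\R$-submodule $\V$ with $K\V=V$; it is allowed to contain lines. Its gauge is a seminorm on $V$. The completion of $V$ for this seminorm is the Banach space $\h V=K\otimes_\R\h\V$, with unit ball $\h\V=\invlim\V/\pi^m\V$. In the next statement each space carries a lattice, denoted by the corresponding calligraphic letter.

\begin{lem}\hfill
\be
\item Let $0\to V'\to V\to V''\to0$ be an exact sequence of bounded maps. Suppose that $\V$ maps onto $\V''$ and that $\pi^e(V'\cap\V)\subset\V'$ for some $e$. Then the sequence of completions is exact, and $\h\V$ maps onto $\h{\V''}$.
\item Let a commutative $K$-algebra $C$ act on $V$ and $W$ by bounded operators. Give $V\otimes_CW$ the lattice spanned by the $v\otimes w$ with $v\in\V$, $w\in\W$. Its completion does not change if $V$ or $W$ is replaced by its completion.
\ee
\end{lem}
\begin{proof}
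(a) The lattices $\V'$ and $V'\cap\V$ define the same topology, so we may assume that they are equal. Then $0\to\V'\to\V\to\V''\to0$ is exact. It stays exact modulo $\pi^m$ because $\V''$ is torsion-free, and in the limit because the transition maps are surjective.

(b) A bounded $C$-balanced bilinear map from $V\times W$ to a Banach space extends uniquely to $\h V\times\h W$. So all these completions have the same universal property.
\end{proof}

If $\cS$ is a $\pi$-adically complete $\R$-algebra and $\cS/\pi\cS$ is left Noetherian, then $\cS$ is left Noetherian and every finitely generated $\cS$-module is $\pi$-adically complete \cite[\S\S3.2.2, 3.2.3]{Berthelot}. We use this freely.

\subsection{Co-admissible modules}\label{FS}
A Fr\'echet $K$-algebra $U$ is \emph{left Fr\'echet--Stein} if its topology is defined by an increasing sequence of algebra seminorms whose completions $U_n$ are left Noetherian, with $U_n$ flat as a right $U_{n+1}$-module. A $U$-module is \emph{co-admissible} if it has the form $M=\invlim M_n$, where $M_n$ is a finitely generated $U_n$-module and the transition maps induce isomorphisms $U_n\otimes_{U_{n+1}}M_{n+1}\cong M_n$.

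We need the following facts from \cite[\S3]{ST}. For such a module,
\[U_n\otimes_UM\cong M_n\qquad\text{and}\qquad{\invlim}^1M_n=0.\]
The co-admissible modules form an abelian subcategory of the category of $U$-modules, which does not depend on the choice of seminorms. A sequence in it is exact if and only if it is exact after applying each $U_n\otimes_U-$.

For a continuous homomorphism $U\to V$ of left Fr\'echet--Stein algebras and a co-admissible $U$-module $M$ we put, as in \cite[\S7.3]{AW},
\[V\wot_UM:=\invlim\,(V_n\otimes_UM).\]

\begin{lem}
Let $V\to W$ be a further continuous homomorphism of left Fr\'echet--Stein algebras, possibly the identity.
\be
\item $V\wot_UM$ is co-admissible, $V_n\otimes_V(V\wot_UM)\cong V_n\otimes_UM$, and the functor $V\wot_U-$ is right exact.
\item $W\wot_V(V\wot_UM)\cong W\wot_UM$.
\item $\Hom_V(V\wot_UM,N)\cong\Hom_U(M,N)$ for every co-admissible $W$-module $N$.
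\ee
\end{lem}
\begin{proof}
By continuity $U\to V_n$ factors through some $U_m$, so $V_n\otimes_UM=V_n\otimes_{U_m}M_m$ is finitely generated. Part (a) now follows from the facts above. Likewise $V\to W_n$ factors through some $V_m$, so (a) gives $W_n\otimes_V(V\wot_UM)\cong W_n\otimes_UM$. This proves (b). It also identifies both sides of (c) with $\invlim\Hom_{W_n}(W_n\otimes_UM,N_n)$.
\end{proof}

By (c), $V\wot_UM$ is independent of the choice of seminorms.

\subsection{Laurent coverings}\label{Induction}
For an affinoid $Y$ and $f\in\O(Y)$, we write
\[Y^+=\{|f|\leq1\},\qquad Y^-=\{|f|\geq1\},\qquad Y^0=Y^+\cap Y^-.\]
The letter $\eps$ always ranges over $\{+,-,0\}$, and $\pm$ stands for either of the first two symbols. A \emph{Laurent covering} of $Y$ is obtained by intersecting finitely many coverings of the form $\{Y^+,Y^-\}$.

\begin{lem}
Let $\{X_i\}$ be a finite affinoid covering of an affinoid $X$, and let $\Sigma$ be a set of affinoid subdomains of $X$. Suppose that
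\begin{itemize}
\item $\Sigma$ contains every affinoid subdomain of every $X_i$, and
\item $Y\in\Sigma$ whenever $Y^+,Y^-,Y^0\in\Sigma$ for some $f\in\O(Y)$.
\end{itemize}
Then $X\in\Sigma$.
\end{lem}
\begin{proof}
Call $Y$ \emph{good} if all its affinoid subdomains lie in $\Sigma$. If $Y^+$ and $Y^-$ are good then so is $Y$, by the second hypothesis applied to the restrictions of $f$. By induction, $Y$ is good if it has a Laurent covering by good subdomains. By \cite[Lemmas 8.2.2/2--4]{BGR}, $X$ has a Laurent covering each of whose members $Y$ has a Laurent covering refining $\{X_i\cap Y\}$. Each such $Y$ is good, and hence so is $X$.
\end{proof}

We also recall that every affinoid subdomain of $X$ is a finite union of rational subdomains of $X$, and that every rational subdomain is reached from $X$ by finitely many steps of the form $Y\mapsto Y^\pm$ \cite[Corollary 7.3.5/3, Proposition 7.2.4/1]{BGR}.

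\section{Flatness and acyclicity for Laurent localisations}\label{Core}

\subsection{Three completions}\label{Three}
Let $V$ be a $K$-vector space with a lattice $\V$ and a linear operator $f$. Put $V_f:=K[t,t^{-1}]\otimes_{K[t]}V$, where $t$ acts as $f$. The kernel of $V\to V_f$ consists of the elements killed by a power of $f$. We often omit this map from the notation.

\begin{defn}
$V^+$, $V^-$ and $V^0$ are the completions of $V$, $V_f$ and $V_f$ with respect to the lattices
\[\sum_{i\geq0}f^i\V,\qquad\sum_{i\leq0}f^i\V\qquad\text{and}\qquad\sum_{i\in\mathbb Z}f^i\V\]
respectively. The unit ball of $V^\eps$ is denoted by $\V^\eps$.
\end{defn}

There are natural maps $V\to V^\pm\to V^0$, and $V^\eps$ is functorial for bounded maps that commute with $f$.

\begin{example}
Let $X=\Sp A$, let $\A$ be an affine formal model in $A$ and let $f\in A$. Then $A^\eps=\O(X^\eps)$; this is how these algebras are constructed in \cite[\S6.1.4]{BGR}. The unit ball $\A^\eps$ is the affine formal model topologically generated over $\A$ by $f$, by $f^{-1}$, or by both.
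\end{example}

\begin{lem}
Let $C$ be a commutative $K$-algebra with a lattice $\C$ that is a subring, and let $f\in C$. Let $V$ be a $C$-module with a $\C$-stable lattice $\V$. Then $V^\eps$ and $(\h V)^\eps$ are both naturally isomorphic to the completion of $C^\eps\otimes_CV$.
\end{lem}
\begin{proof}
We have $V=C\otimes_CV$ and $V_f=C_f\otimes_CV$, and $\sum f^i\V$ is the lattice obtained from $\sum f^i\C$ and $\V$. The same holds for $\h V$. Apply Lemma \ref{Lattices}(b).
\end{proof}

\subsection{An Artin--Rees lemma}\label{AR}
For the rest of Section \ref{Core} we assume that
\begin{itemize}
\item $\cS$ is a torsion-free, $\pi$-adically complete, left Noetherian $\R$-algebra,
\item $S=K\otimes_\R\cS$, and
\item $f\in S$ satisfies $[f,\cS]\subset\cS$.
\end{itemize}
Let $M$ be a finitely generated $S$-module, and let $\M$ be a finitely generated $\cS$-submodule that spans $M$ over $K$. Write $F_d\M:=\M+f\M+\cdots+f^d\M$, and $F_{-1}\M:=0$.

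\begin{lem}\hfill
\be
\item Let $N$ be an $S$-submodule of $M$, and put $\N=N\cap\M$. There is an integer $e$ such that $\pi^e(N\cap F_d\M)\subset F_d\N$ for all $d$.
\item There is an integer $e$ such that $\pi^ey\in\M$ whenever $y\in F_d\M$ and $f^jy\in F_j\M$ for some $d,j\geq0$.
\ee
\end{lem}
\begin{proof}
Abbreviate $F_d\M$ to $F_d$. The identity $sf=fs-[f,s]$ shows, by induction on $d$, that
\[sf^dm\equiv f^dsm\pmod{F_{d-1}}\qquad\text{for all }s\in\cS,\ m\in\M,\]
and that $F_d$ is an $\cS$-module. Therefore
\[J_d:=\{m\in\M : f^dm\in N+F_{d-1}\}\]
is an $\cS$-submodule of $\M$. Multiplying by $f$ shows that $J_d\subset J_{d+1}$. Since $\M$ is Noetherian, there is $c\geq0$ with $J_d=J_c$ for all $d\geq c$. Since $f\in K\cS$, we can choose $e$ with $\pi^eF_c\subset\M$.

(a) The claim is clear for $d\leq c$. Let $d>c$ and $y\in N\cap F_d$. Then $y\equiv f^dm$ modulo $F_{d-1}$ for some $m\in J_d=J_c$, so there is $z\in N\cap F_c$ with $z\equiv f^cm$ modulo $F_{c-1}$. Now $\pi^ef^{d-c}z\in F_d\N$ and $y-f^{d-c}z\in N\cap F_{d-1}$. The claim follows by induction on $d$.

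(b) Take $N=0$. Suppose that $d>c$, and write $y\equiv f^dm$ modulo $F_{d-1}$ with $m\in\M$. Then
\[f^{d+j}m\in F_j+F_{d+j-1}=F_{d+j-1},\]
so $m\in J_{d+j}=J_d$ and therefore $y\in F_{d-1}$. Repeating this, we find that $y\in F_c$.
\end{proof}

\subsection{The Mayer--Vietoris sequence}\label{MV}
Form the spaces $S^\eps$ using the lattice $\cS$ and left multiplication by $f$. Right multiplications commute with $f$, so each $S^\eps$ is a right Banach $S$-module.

\begin{thm}\hfill
\be
\item $S^+$, $S^-$ and $S^0$ are flat right $S$-modules.
\item For every $S$-module $M$ the sequence
\[0\to M\to(S^+\otimes_SM)\oplus(S^-\otimes_SM)\to S^0\otimes_SM\to0\]
is exact, where the map to $S^0\otimes_SM$ is the difference of the natural maps.
\item $\cS^+\oplus\cS^-\to\cS^0$ is surjective, and $S^-\to S^0$ has dense image.
\ee
\end{thm}
\begin{proof}
(a) An $S$-linear map between finitely generated modules commutes with $f$, and is bounded for any choice of lattices as in \S\ref{AR}. So $M\mapsto M^\eps$ is an additive functor on finitely generated $S$-modules, independent of these choices. We show that it is exact.

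Let $N$ be a submodule of $M$. Use the lattice $\N=N\cap\M$ in $N$ and the image of $\M$ in $M/N$; both are finitely generated over $\cS$. The functor $(-)_f$ is exact, and the lattice defining $M^\eps$ maps onto the one defining $(M/N)^\eps$. The former consists of the elements
\[v=f^{-j}y\qquad\text{with }y\in F_d\M,\]
where $j=0$ if $\eps=+$, $j=d$ if $\eps=-$, and $j\geq0$ is arbitrary if $\eps=0$. Suppose that $v$ lies in $N$ (if $\eps=+$) or in $N_f$ (otherwise). In the second case $f^ky\in N$ for some $k$, and we replace $(j,d,y)$ by $(j+k,d+k,f^ky)$. So in all cases we may assume that $y\in N$. By Lemma \ref{AR}(a), $\pi^ev\in f^{-j}F_d\N$, which is contained in the lattice defining $N^\eps$. Exactness now follows from Lemma \ref{Lattices}(a).

The natural map $S^\eps\otimes_SM\to M^\eps$ is bijective when $M$ is free of finite rank. By right exactness it is bijective for every finitely generated $M$. Thus $S^\eps\otimes_S-$ is exact on finitely generated modules over the left Noetherian ring $S$, and $S^\eps$ is flat.

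(b), (c) Consider the exact sequence
\[0\to S\to S\oplus S_f\to S_f\to0\]
with maps $s\mapsto(s,s)$ and $(u,v)\mapsto u-v$, and with the lattices that define $S$, $S^+\oplus S^-$ and $S^0$. The middle lattice maps onto the last one. If $(s,s)$ lies in the middle lattice, then $s\in F_d\cS$ for some $d$, and the image of $s$ in $S_f$ lies in $f^{-j}F_j\cS$ for some $j$. After increasing $j$ we have $f^js\in F_j\cS$ in $S$ itself, so $\pi^es\in\cS$ by Lemma \ref{AR}(b).

Lemma \ref{Lattices}(a) now gives (b) for $M=S$, and the first half of (c). The general case of (b) follows because $S^0$ is flat. Finally, the image of $S^-$ in $S^0$ contains the image of $S_f$, which is dense.
\end{proof}

\section{Fr\'echet completions of enveloping algebras}\label{Env}

In this section $X=\Sp A$ is affinoid, $\sL$ is a Lie algebroid on $X$ and $L=\sL(X)$.

\subsection{Frames}\label{Frames}
The enveloping algebra $U(L)$ of \cite{Rinehart} is the universal $K$-algebra with an algebra homomorphism $A\to U(L)$ and a left $A$-linear Lie homomorphism $L\to U(L)$ such that $xa-ax=x(a)$ for $x\in L$, $a\in A$.

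\begin{defn}
A \emph{frame} $(\A,x)$ on $X$ consists of an affine formal model $\A$ in $A$ and generators $x=(x_1,\ldots,x_r)$ of the $A$-module $L$ such that
\[x_i(\A)\subset\pi\A\qquad\text{and}\qquad[x_i,x_j]\in\pi^2\sum_k\A x_k\qquad\text{for all }i,j.\]
It is \emph{adapted} to $f\in A$ if $x_i(f)\in\pi\A$ for all $i$.
\end{defn}

Every $K$-linear derivation of an affinoid algebra is bounded \cite[Theorem 3.6.1 and its proof]{FvdP}. So any $\A$ and any generators give a frame, adapted to a given $f$, once the generators are multiplied by a large power of $\pi$.

Given a frame and $n\geq0$, let $\E_n$ be the $\R$-subalgebra of $U(L)$ generated by the $\pi^nx_i$. The commutation relations show that
\[\U_n:=\A\cdot\E_n=\E_n\cdot\A\]
is a subring and a lattice in $U(L)$. Let $U_n$ be the corresponding completion of $U(L)$, and put
\[\w{U(L)}:=\invlim U_n.\]
The gauge of $\U_n$ is a submultiplicative seminorm on $U(L)$ that is continuous on $A$. Conversely, any such seminorm is at most $1$ on the $\pi^nx_i$ for large $n$, and is then bounded on $\U_n$. Hence $\w{U(L)}$ is the completion of $U(L)$ with respect to all such seminorms. In particular it is independent of the frame. For an affinoid subdomain $Y$ such seminorms pull back along $U(L)\to U(\sL(Y))$, so $\wU$ is a presheaf of Fr\'echet algebras with continuous restriction maps.

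\begin{rmk}
This is the completion defined in \cite[\S6.2]{AW}. Indeed $\L=\sum\A x_i$ is a Lie lattice, and $\U_n$ is the quotient of $U(\pi^n\L)$ by its $\pi$-torsion. The ring $U(\pi^n\L)$ is Noetherian, since its associated graded ring is a finitely generated commutative $\A$-algebra. So its torsion is killed by a power of $\pi$, and $U_n=K\otimes_\R\h{U(\pi^n\L)}$.
\end{rmk}

\subsection{Adjoining a vector field}\label{FSthm}

\begin{thm}
For every frame, $\h{\U_n}$ is Noetherian and $U_n$ is flat over $U_{n+1}$, on both sides. Thus $\w{U(L)}$ is two-sided Fr\'echet--Stein.
\end{thm}
\begin{proof}
Put $y_i=\pi^nx_i$, and let $\V_j$ be the subring of $U(L)$ generated by $\U_{n+1}$ and $y_1,\ldots,y_j$. Then $\V_0=\U_{n+1}$ and $\V_r=\U_n$. By the definition of a frame, all commutators $[y_i,a]$ with $a\in\A$ and all $[y_i,y_k]$ lie in $\pi\V_0$. Hence $\V_j/\pi\V_j$ is a finitely generated commutative $\R$-algebra, and $\h{\V_j}$ is Noetherian.

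Fix $j<r$ and put $f=y_{j+1}$. The same relations give $[f,\V_j]\subset\V_j$, and therefore $\V_{j+1}=\sum_{i\geq0}f^i\V_j$. By continuity, $\cS:=\h{\V_j}$ and $f$ satisfy the assumptions of \S\ref{AR}. Lemma \ref{Three}, with $C=K[f]$ and $\C=C\cap\V_j$, identifies $K\otimes_\R\h{\V_{j+1}}$ with $S^+$. This identification is right $U(L)$-linear by naturality, and so right $S$-linear by density. By Theorem \ref{MV}(a), $K\otimes_\R\h{\V_{j+1}}$ is a flat right module over $K\otimes_\R\h{\V_j}$. Composing these $r$ extensions proves flatness on the right, and the opposite rings give it on the left.
\end{proof}

\subsection{Adjoining a function or its inverse}\label{LaurentEnv}
If $Y=\Sp B$ is an affinoid subdomain of $X$, then $\sL(Y)=B\otimes_AL$ because $\sL$ is coherent.

\begin{lem}
Multiplication induces bijections
\[B\otimes_AU(L)\longrightarrow U(B\otimes_AL)\longleftarrow U(L)\otimes_AB.\]
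\end{lem}
\begin{proof}
Both maps are surjective because $xb-bx=x(b)$ for $x\in L$ and $b\in B$. By the universal property, an action of $U(B\otimes_AL)$ amounts to actions of $B$ and $U(L)$ that agree on $A$ and satisfy this relation. Together with the evident actions of $B$, the usual formulas
\[x\cdot(b\otimes u)=x(b)\otimes u+b\otimes xu,\qquad(u\otimes b)\cdot x=ux\otimes b-u\otimes x(b)\]
define such a left action on $B\otimes_AU(L)$ and such a right action on $U(L)\otimes_AB$. In each case, acting on $1\otimes1$ is left inverse to the multiplication map.
\end{proof}

\begin{prop}
Let $(\A,x)$ be a frame adapted to $f\in A$, and let $n\geq0$.
\be
\item $\cS:=\h{\U_n}$, $S:=U_n$ and $f$ satisfy the assumptions of \S\ref{AR}.
\item $(\A^\eps,x)$ is a frame on $X^\eps$ adapted to $f$. Its $n$-th Banach algebra is $S^\eps=U_n^\eps$, with unit ball $\cS^\eps$, and the natural maps $S\to S^\pm\to S^0$ are the ring homomorphisms induced by restriction.
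\item $S^0$ is a flat right module over $S^+$ and over $S^-$.
\ee
\end{prop}
\begin{proof}
(a) The ring $\cS$ is Noetherian by Theorem \ref{FSthm}. The derivation $[f,-]$ kills $\A$ and sends $\pi^nx_i$ into $\A$, so it preserves $\U_n$ and $\cS$.

(b) We have $x_i(f)\in\pi\A$, and $x_i(f^{-1})=-f^{-2}x_i(f)$ on $X^-$. The Leibniz rule and continuity give $x_i(\A^\eps)\subset\pi\A^\eps$, and the remaining conditions are inherited from $(\A,x)$. The $n$-th lattice of the new frame is $\A^\eps\cdot\E_n=\A^\eps\cdot\U_n$. Under the Lemma it corresponds to the tensor product lattice in $A^\eps\otimes_AU(L)$, so the completion is $S^\eps$ by Lemma \ref{Three}. This identification matches the elements $f^iu$, $u\in U(L)$, on the two sides. By density it respects the right $S$-actions and the maps $S\to S^\pm\to S^0$.

(c) We have $X^0=(X^+)^-=(X^-)^+$ and $\A^0=(\A^+)^-=(\A^-)^+$. Apply (a), (b) and Theorem \ref{MV}(a) to $X^\pm$ with the frame $(\A^\pm,x)$.
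\end{proof}

\section{Tate's Theorem for co-admissible modules}\label{TateSec}

In this section $X$ is affinoid and $M$ is a co-admissible $\wU(X)$-module.

\subsection{Localisation}\label{LocSec}
Theorem \ref{FSthm} applies to every affinoid subdomain $Y$ of $X$. So Lemma \ref{FS} shows that $\Loc(M)$ is a presheaf of $\wU$-modules on $X_w$, with
\[\Loc(M)(X)=M\qquad\text{and}\qquad\Loc(M)|_{Y_w}\cong\Loc\bigl(\Loc(M)(Y)\bigr).\]
Part (c) of that Lemma also gives the following universal property.

\begin{lem}
Let $\sM$ be a presheaf of $\wU$-modules on $X_w$, and let $\theta\colon M\to\sM(X)$ be $\wU(X)$-linear. For each $Y$ such that $\sM(Y)$ is a co-admissible $\wU(Y)$-module, there is a unique $\wU(Y)$-linear map $\theta_Y\colon\Loc(M)(Y)\to\sM(Y)$ compatible with $\theta$. These maps commute with restriction.\qed
\end{lem}

\begin{prop}
Let $f\in\O(X)$ and $\sM=\Loc(M)$. Each $\sM(X^\eps)$ is an exact functor of $M$, and the following sequence is exact:
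\[0\to\sM(X)\to\sM(X^+)\oplus\sM(X^-)\to\sM(X^0)\to0.\]
\end{prop}
\begin{proof}
Choose a frame adapted to $f$, and put $M_n=U_n\otimes_{\wU(X)}M$. By Proposition \ref{LaurentEnv}(b), $\sM(X^\eps)$ is the co-admissible module given by the system $(U_n^\eps\otimes_{U_n}M_n)_n$. Each term is an exact functor of $M$ by Theorem \ref{MV}(a), which proves the first claim. By Theorem \ref{MV}(b) the sequences
\[0\to M_n\to(U_n^+\otimes_{U_n}M_n)\oplus(U_n^-\otimes_{U_n}M_n)\to U_n^0\otimes_{U_n}M_n\to0\]
are exact. So is their limit, because ${\invlim}^1M_n=0$.
\end{proof}

\subsection{Proof of Theorems \ref{ThmA} and \ref{ThmB}}
We begin with acyclicity. As $X$ may be replaced by any affinoid subdomain, it suffices to treat a finite affinoid covering $\{X_i\}$ of $X$. For $Y\in X_w$, let $C^\bullet(Y)$ be the augmented \v{C}ech complex of $\Loc(M)$ for the covering $\{X_i\cap Y\}$ of $Y$. It is contractible if $Y$ lies in some $X_i$. For $f\in\O(Y)$, apply Proposition \ref{LocSec} to $Y$ and to all the intersections of the $X_i\cap Y$. This gives an exact sequence of complexes
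\[0\to C^\bullet(Y)\to C^\bullet(Y^+)\oplus C^\bullet(Y^-)\to C^\bullet(Y^0)\to0.\]
So Lemma \ref{Induction} applies to the set of $Y$ for which $C^\bullet(Y)$ is exact, and $C^\bullet(X)$ is exact. Thus $\Loc(M)$ is an acyclic sheaf. The case $M=\wU(X)$, together with Theorem \ref{FSthm}, is Theorem \ref{ThmA}.

The functor $\Loc$ is fully faithful by Lemma \ref{LocSec}, and $M\mapsto\Loc(M)(Y)$ is right exact by Lemma \ref{FS}(a). It remains to show that an injection $N\to M$ of co-admissible modules induces an injection $\Loc(N)(Y)\to\Loc(M)(Y)$. We use the facts at the end of \S\ref{Induction}. If $Y$ is rational, the claim follows by applying Proposition \ref{LocSec} finitely many times. In general $Y$ is covered by finitely many rational subdomains $Y_j$ of $X$, and the claim follows because $\Loc(N)(Y)$ embeds in $\prod_j\Loc(N)(Y_j)$.\qed

\section{Kiehl's Theorem for co-admissible modules}\label{KiehlSec}

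\subsection{Patching finitely generated modules}\label{Patch}
We keep the notation of Proposition \ref{LaurentEnv}. The rings $\cS^\eps$ are Noetherian by Theorem \ref{FSthm}.

\begin{defn}
A \emph{patching datum} $P$ consists of finitely generated $S^\eps$-modules $P_\eps$ and $S^\pm$-linear maps $P_\pm\to P_0$ that induce isomorphisms $S^0\otimes_{S^\pm}P_\pm\cong P_0$. We write $\Gamma(P)$ for the $S$-module of pairs in $P_+\oplus P_-$ whose entries have the same image in $P_0$.
\end{defn}

\begin{lem}
The image of $\Gamma:=\Gamma(P)$ generates $P_\eps$ as an $S^\eps$-module, for each $\eps$.
\end{lem}
\begin{proof}
Let $p_1,\ldots,p_k$ generate $P_+$, and put $\cP_+=\sum\cS^+p_i\subset P_+$ and $\cP_0=\sum\cS^0p_i\subset P_0$. The lattice $\cP_0$ defines a topology on $P_0$. The image of $P_-$ is dense in it, because $P_-$ generates $P_0$ and $S^-$ has dense image in $S^0$. So we can choose $q_i\in P_-$ with $p_i-q_i\in\pi\cP_0$. Put $\cP_-=\sum\cS^-q_i\subset P_-$.

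By Theorem \ref{MV}(c), any $s\in\cS^0$ is a sum $s_++s_-$ with $s_\pm\in\cS^\pm$, and then $sp_i\equiv s_+p_i+s_-q_i$ modulo $\pi\cP_0$. Thus the difference map $\cP_+\oplus\cP_-\to\cP_0$ is surjective modulo $\pi$. All three modules are $\pi$-adically complete, so it is surjective. Write $p_i-q_i=\pi(u_i-v_i)$ in $P_0$, with $u_i\in\cP_+$ and $v_i\in\cP_-$. Then
\[(p_i-\pi u_i,\;q_i-\pi v_i)\in\Gamma,\]
and the $p_i-\pi u_i$ generate $\cP_+$ by Nakayama's Lemma. So $\Gamma$ generates $P_+$, and hence $P_0$.

It follows that $P_0=S^+\Gamma+S^-\Gamma$. Given $q\in P_-$, we may therefore write $q=u+v$ in $P_0$, with $u\in P_+$ and $v\in S^-\Gamma\subset P_-$. Then $(u,q-v)\in\Gamma$, so $q\in S^-\Gamma$.
\end{proof}

\begin{prop}
$\Gamma(P)$ is a finitely generated $S$-module, and the natural maps $S^\eps\otimes_S\Gamma(P)\to P_\eps$ are isomorphisms.
\end{prop}
\begin{proof}
By the Lemma, $\Gamma(P)$ has a finitely generated submodule $Q$ for which the maps $S^\eps\otimes_SQ\to P_\eps$ are surjective. Their kernels $N_\eps$ form a patching datum $N$, by Proposition \ref{LaurentEnv}(c). By Theorem \ref{MV}(b), applying $\Gamma$ to the datum $(S^\eps\otimes_SQ)_\eps$ gives back $Q$. Hence $\Gamma(N)=\ker(Q\to\Gamma(P))=0$, and $N=0$ by the Lemma. So $S^\eps\otimes_SQ\cong P_\eps$, and applying $\Gamma$ shows that $Q=\Gamma(P)$.
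\end{proof}

\subsection{The affinoid case}\label{KiehlAff}
Let $X$ be affinoid and let $\sM$ be a sheaf of $\wU$-modules on $X_w$. Say that $\sM$ is \emph{a localisation on} $Y\in X_w$ if $\sM|_{Y_w}\cong\Loc(M)$ for some co-admissible $\wU(Y)$-module $M$. By \S\ref{LocSec}, this property passes to affinoid subdomains of $Y$.

\begin{thm}
If $\sM$ is a localisation on each member of a finite affinoid covering of $X$, then it is a localisation on $X$.
\end{thm}
\begin{proof}
By Lemma \ref{Induction} it suffices to treat the covering $\{X^+,X^-\}$ defined by some $f\in\O(X)$. Choose a frame adapted to $f$. For each $n$ the modules
\[P_{n,\eps}:=U_n^\eps\otimes_{\wU(X^\eps)}\sM(X^\eps)\]
form a patching datum, by the hypothesis and Lemma \ref{FS}(a). Let $M_n$ be the result of applying $\Gamma$ to it. By Proposition \ref{Patch}, $M_n$ is finitely generated over $U_n$ and $U_n^\eps\otimes_{U_n}M_n\cong P_{n,\eps}$.

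Since $U_n^\eps\otimes_{U_{n+1}^\eps}P_{n+1,\eps}\cong P_{n,\eps}$, the natural map $U_n\otimes_{U_{n+1}}M_{n+1}\to M_n$ becomes bijective after applying each $U_n^\eps\otimes_{U_n}-$. It is therefore bijective, by Theorem \ref{MV}(b). So $M:=\invlim M_n$ is co-admissible, and
\[\Loc(M)(X^\eps)=\invlim\,(U_n^\eps\otimes_{U_n}M_n)\cong\invlim P_{n,\eps}=\sM(X^\eps).\]

Inverse limits commute with kernels and $\sM$ is a sheaf, so there is a natural isomorphism $\theta\colon M\to\sM(X)$. Lemma \ref{LocSec} provides compatible maps $\theta_Y$ for all $Y$ contained in $X^+$ or in $X^-$. By uniqueness, $\theta_{X^\pm}$ is the isomorphism just displayed. For $Y\subset X^\pm$, the map $\theta_Y$ is obtained from it by applying $\wU(Y)\wot_{\wU(X^\pm)}-$, and so is an isomorphism too. We thus have isomorphisms between the sheaves $\Loc(M)$ and $\sM$ over $X^+$ and over $X^-$ which agree over $X^0$. They glue to an isomorphism $\Loc(M)\cong\sM$.
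\end{proof}

\subsection{Proof of Theorem \ref{ThmC} and the Corollary}
Now let $X$ be any rigid $K$-analytic space. Every admissible open subset has an admissible covering by affinoid open subsets, and every admissible covering of an affinoid is refined by a finite covering by affinoid subdomains. By the Comparison Lemma \cite[Theorem C2.2.3]{Johnstone}, sheaves on $X$ are therefore equivalent to presheaves on the affinoid open subsets that restrict to a sheaf on each $Y_w$. This, with Theorem \ref{ThmA}, is how $\wU$ becomes a sheaf on $X$.

Assume condition (a) of Theorem \ref{ThmC}, and let $Y$ be an affinoid open subset. The admissible covering $\{X_i\cap Y\}$ of $Y$ has a finite affinoid refinement. Each member of the refinement is an affinoid subdomain of some $X_i$, so $\sM$ is a localisation on it. By Theorem \ref{KiehlAff}, $\sM$ is a localisation on $Y$. This gives (b). Conversely, if (b) holds then $\sM|_{Y_w}\cong\Loc(\sM(Y))$ for every affinoid open subset $Y$ by Lemma \ref{LocSec}, so (a) holds for any admissible affinoid covering.

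Finally, let $X$ be affinoid. Theorem \ref{ThmC} shows that the co-admissible sheaves form the essential image of $\Loc$, which is exact and fully faithful by Theorem \ref{ThmB}. This proves Corollary \ref{MainResults}.\qed

\end{document}
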